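# The Huneke–Wiegand conjecture for general complete intersections of codimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a one-dimensional local complete intersection of embedding dimension four, containing a field of characteristic not two. The quadratic parts of its three equations determine a discriminant, which is a ternary quartic form. We prove the Huneke–Wiegand conjecture for $R$ whenever this form is geometrically squarefree: a module $M$ of positive rank with $M\otimes_RM^*$ torsion-free is free. There is no restriction on the rank or the complexity of $M$. The result covers every principal curve of embedding dimension four on the cone over a smooth elliptic quartic, and these include complete domains of arbitrarily large multiplicity.

The proof extrapolates the lengths of $\operatorname{Ext}^i_R(M,M)$ from large $i$ back to $i=0,1$. Sheaf cohomology on $\mathbb P^2$ shows that the difference of the two values is positive when $M$ is rigid and not free. Riemann–Roch on an elliptic curve shows that it is nonpositive when $M$ has a rank.

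**Contents**

1. Introduction
2. Background from commutative algebra
3. Background on pencils of quadrics
4. An inequality for rigid modules
5. The Huneke–Wiegand conjecture in codimension three

## 1 Introduction

Huneke and Wiegand [15, pp. 473–474] conjectured that if $R$ is a one-dimensional Gorenstein local domain, and $M$ is a finitely generated torsion-free $R$-module with $M\otimes_RM^*$ torsion-free, then $M$ is free. The hypothesis is equivalent to $M$ being *rigid*, that is, to $\operatorname{Ext}^1_R(M,M)=0$.

Christensen, Gerko and Iyengar [6] and Pham [18] have recently found counterexamples. Their rings are not complete intersections, and [6, §5] records that the conjecture remains open for complete intersections. It is known for hypersurfaces [15, Th. 3.1], for modules with bounded Betti numbers over complete intersections [5], and for two-generated monomial ideals in complete intersection numerical semigroup rings [10]. Other classes of ideals are treated in [14]. The closest earlier result is [6, Prop. 5.2], which proves it for ideals in equicharacteristic complete intersections of codimension two.

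Our main result, Theorem 5.2 below, proves the conjecture for all modules over a general complete intersection of codimension three. Write
$$\widehat R=\kappa[[x_1,\dots,x_4]]/(f_1,f_2,f_3),$$
and let $q_i$ be the quadratic part of $f_i$. By 'general' we mean that the quartic form $\det(\chi_1q_1+\chi_2q_2+\chi_3q_3)$ is nonzero and squarefree over $\bar\kappa$. This is an open and dense condition on the $2$-jets of the $f_i$. It holds whenever $q_1,q_2$ define a smooth curve in $\mathbb P^3$, whatever the order of $f_3$. We do not settle the conjecture for all complete intersections. Codimension three with a degenerate discriminant, and higher codimension, are outside the reach of our proof.

The argument uses a single integer. For $i\gg0$ the length of $\operatorname{Ext}^i_R(M,M)$ is given by a function $h_M(i)$ which is polynomial on the even integers and on the odd integers. Put
$$\delta(M)=h_M(0)-h_M(1).$$
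Theorem 4.1 says that $\delta(M)\geqslant1$ if $M$ is rigid and not free, over any one-dimensional complete intersection of codimension three. Theorem 5.4 says that $\delta(N)\leqslant0$ for modules $N$ of finite length, under our hypothesis on the discriminant. A torsion-free module with a rank has the same $\delta$ as some module of finite length, so the main theorem follows.

Asymptotic Euler characteristics have been used to study rigidity before: see Hochster's function $\theta$ in [13], and Dao [7, 8]. Those invariants are leading coefficients, whereas $\delta$ is a constant term. The passage from $\operatorname{Ext}$ modules to sheaves on projective space follows Avramov and Buchweitz [1, 2] and Burke and Walker [4]. The relation between intersections of quadrics, Clifford algebras and double covers is due to Buchweitz [3, Appendix], Kapranov [16] and Kuznetsov [17].

Sections 2 and 3 contain background, with proofs of the particular statements we need. In §4 we prove the lower bound on $\delta$. In §5 we prove the upper bound and the main theorem.

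**Conventions.** Commutative rings are Noetherian and modules are finitely generated. We write $\ell$ for length and $M^*=\operatorname{Hom}_R(M,R)$. A module *has rank* $r$ if it becomes free of rank $r$ over the total ring of fractions; over a domain every module has a rank. For a sheaf $\mathcal F$ we write $h^q(\mathcal F)$ for the length of $H^q(\mathcal F)$, and $\chi(\mathcal F)=\sum_q(-1)^qh^q(\mathcal F)$. The letter $k$ denotes an algebraically closed field of characteristic not two.

## 2 Background from commutative algebra

### 2.1 Rigid modules

The following is well known; compare [14, Prop. 4.3].

**Lemma 2.1.** *Let $R$ be a one-dimensional Gorenstein local ring, and $M$ a torsion-free $R$-module which is free at each minimal prime. Then $M\otimes_RM^*$ is torsion-free if and only if $\operatorname{Ext}^1_R(M,M)=0$.*

*Proof.* As $M$ is maximal Cohen–Macaulay, $\operatorname{RHom}_R(M^*,R)\simeq M$. Hence $\operatorname{RHom}_R(M\otimes^{\mathbf L}_RM^*,R)\simeq\operatorname{RHom}_R(M,M)$, which gives an exact sequence
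$$0\to\operatorname{Ext}^1_R(M\otimes_RM^*,R)\to\operatorname{Ext}^1_R(M,M)\to\operatorname{Hom}_R(\operatorname{Tor}_1^R(M,M^*),R).$$
The last term vanishes because the Tor module has finite length. By local duality, the first term vanishes exactly when $M\otimes_RM^*$ has no torsion. $\square$

### 2.2 Higher homotopies and cohomology operators

Let $Q$ be a regular local ring, $f_1,\dots,f_c$ a regular sequence in its maximal ideal, and $R=Q/(f_1,\dots,f_c)$. Let $M,M'$ be $R$-modules, and $F$ a finite free resolution of $M$ over $Q$, not necessarily minimal. Let $\chi_1,\dots,\chi_c$ be variables of cohomological degree $2$.

**Definition 2.2.** A *system of higher homotopies* on $F$ is a polynomial $\sigma=\sum_{\alpha\in\mathbb N^c}\sigma_\alpha\chi^\alpha$, where $\sigma_\alpha:F_j\to F_{j+2|\alpha|-1}$ is $Q$-linear, $\sigma_0$ is the differential of $F$, and
$$\sigma^2=\chi_1f_1+\dots+\chi_cf_c. \tag{2.1}$$
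It determines a complex
$$C(M,M')=\operatorname{Hom}_Q(F,M')[\chi_1,\dots,\chi_c],\qquad \mathrm d\varphi=\varphi\circ\sigma, \tag{2.2}$$
in which $\operatorname{Hom}_Q(F_j,M')\chi^\alpha$ has degree $j+2|\alpha|$.

We use the following standard facts.

* **(i)** Systems of higher homotopies exist, and for any of them the cohomology of (2.2) is $\operatorname{Ext}^*_R(M,M')$. This is due to Shamash [20] and Eisenbud [9, §7]. In particular $\operatorname{Ext}^*_R(M,M')$ is finitely generated over $R[\chi_1,\dots,\chi_c]$, as first shown by Gulliksen [12].
* **(ii)** Up to sign, $\chi_i$ acts on $\operatorname{Ext}^*_R(M,M')$ by composition with the class $\chi_i\cdot\mathrm{id}_M\in\operatorname{Ext}^2_R(M,M)$; see [1].

Two further properties are visible from (2.1).

* **(iii)** We may make a linear change of the $\chi_i$, together with the contragredient change of the $f_i$, without altering the complex (2.2).
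* **(iv)** Setting $\chi_c=0$ gives a system of higher homotopies for $f_1,\dots,f_{c-1}$. So $C(M,M')/\chi_cC(M,M')$ computes $\operatorname{Ext}^*_T(M,M')$, where $T=Q/(f_1,\dots,f_{c-1})$.

**Definition 2.3.** Let $G$ be a finitely generated graded module over a polynomial ring on variables of degree $2$, with $G_i$ of finite length for $i\gg0$. Write $h_G:\mathbb Z\to\mathbb Z$ for the unique function which is polynomial on each parity class and equals $\ell(G_i)$ for $i\gg0$. It is additive in exact sequences.

If $\operatorname{Ext}^i_R(M,M)$ has finite length for $i\gg0$, we abbreviate $h_{\operatorname{Ext}^*_R(M,M)}$ to $h_M$, and set
$$\delta(M)=h_M(0)-h_M(1).$$

## 3 Background on pencils of quadrics

### 3.1 A normal form

Call a pair of quadratic forms $q_1,q_2$ in four variables over $k$ a *smooth pencil* if $\det(\chi_1q_1+\chi_2q_2)$ has exactly four zeros on $\mathbb P^1$. The next lemma says that a simple elliptic singularity of degree four is a cone. Over $\mathbb C$ this goes back to Saito [19].

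**Lemma 3.1.** *Suppose $f_1,f_2\in k[[x_1,\dots,x_4]]$ have order two, and their quadratic parts form a smooth pencil. Then for some distinct $\lambda_1,\dots,\lambda_4\in k$ we have*
$$k[[x]]/(f_1,f_2)\cong k[[x]]/(q_1,q_2),\qquad q_1=\sum_ix_i^2,\quad q_2=\sum_i\lambda_ix_i^2. \tag{3.1}$$

*Proof.* Choose a basis of the pencil whose first member is nondegenerate. The second is then represented by a self-adjoint operator with distinct eigenvalues. In an orthonormal eigenbasis the quadratic parts are $q_1,q_2$ as in (3.1).

Suppose that $f_j=q_j+g_j+(\text{higher order terms})$, with $g_j$ homogeneous of degree $s\geqslant3$. We claim that
$$(g_1,g_2)=\sum_ia_i\cdot(x_i,\lambda_ix_i)+(b_1q_1,b_2q_1)$$
for forms $a_i$ of degree $s-1$ and $b_j$ of degree $s-2$. If a monomial $m$ involves two variables $x_i,x_j$, then $(m,\lambda_im)$ and $(m,\lambda_jm)$ are of the required shape, and hence so are $(m,0)$ and $(0,m)$. A pure power $x_i^s$ differs from $x_i^{s-2}q_1$ by such monomials. This proves the claim.

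Substituting $x_i-\frac12a_i$ for $x_i$, and replacing $f_j$ by $f_j-b_jf_1$, removes the terms of degree $s$. These changes converge as $s\to\infty$. $\square$

### 3.2 The Clifford algebra of a smooth pencil

**Definition 3.2.** Put $S=k[\chi_1,\chi_2]$ and $L_i=\chi_1+\lambda_i\chi_2$, so that $\chi_1q_1+\chi_2q_2=\sum_iL_ix_i^2$. The *Clifford algebra* $A$ is the graded $S$-algebra with generators $e_1,\dots,e_4$ of degree $1$ and relations
$$e_i^2=L_i,\qquad e_ie_j=-e_je_i\quad(i\neq j).$$
It is free over $S$ on the sixteen squarefree monomials in the $e_i$. Counting gives
$$\dim A_0=1,\qquad \dim A_i=4i\ \text{ for } i\geqslant1,\qquad h_A(i)=4i. \tag{3.2}$$
An *$A$-module* will mean a finitely generated graded right $A$-module. We call it torsion or torsion-free according to its behaviour over $S$, and we put $\rho(E)=\frac1{16}\operatorname{rank}_SE$.

For a graded $S$-module $G$, let $\widetilde G_i$ be the sheaf on $\mathbb P^1$ associated to $\bigoplus_nG_{i+2n}$. Then $h_G(i)=\chi(\widetilde G_i)$. In particular,
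$$h_G(i)\geqslant0\ \text{ for all } i\in\mathbb Z\quad\text{if $G$ is torsion.} \tag{3.3}$$

**Proposition 3.3.**

**(a)** *For every $A$-module $E$ we have $h_E(i)=4\rho(E)\,i+h_E(0)$ for all $i\in\mathbb Z$.*

**(b)** *Every short exact sequence of $A$-modules splits after inverting the nonzero homogeneous elements of $S$.*

**(c)** *If $E,E'$ are torsion-free $A$-modules, then*
$$h_{\operatorname{Hom}_A(E,E')}(i)=\rho(E)\,h_{E'}(i)-\rho(E')\,h_E(0).$$

*Proof.* Since $e_1A=Ae_1$, the kernel and cokernel of right multiplication by $e_1$ on $E$ are $A$-modules. They are killed by $L_1$, so they are finitely generated over $k[L_2]$. Thus $L_2=e_2^2$ acts bijectively on them in large degrees, and so does $e_2$. Their Hilbert functions are therefore eventually constant. It follows that $\dim E_{i+1}-\dim E_i$ is eventually constant, so $h_E$ is a single linear polynomial. Its slope is $\frac14\operatorname{rank}_SE=4\rho(E)$. This proves (a).

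Write $\mathcal A=\widetilde A_0$, a sheaf of algebras on $\mathbb P^1$. Each ring $A[L_j^{-1}]$ contains the unit $e_j$ of degree one. So taking the degree zero part is an equivalence from its graded modules to modules over its degree zero subring. Consequently the sheaf associated to $\operatorname{Hom}_A(E,E')$ in degree $i$ is
$$\mathcal Hom_{\mathcal A}(\widetilde E_0,\widetilde E'_i). \tag{3.4}$$

The element $z=e_1e_2e_3e_4$ commutes with the even part of $A$, and $z^2=L_1L_2L_3L_4$. So $\mathcal A$ is a sheaf of algebras on the double cover $Y\to\mathbb P^1$ defined by this equation. The curve $Y$ is smooth of genus one, as the $\lambda_i$ are distinct.

Where $L_1L_2L_3\neq0$, the sections $u=e_1e_2/L_1$ and $v=e_1e_3/L_1$ anticommute and have invertible squares, and $1,u,v,uv$ is a basis of $\mathcal A$ over $\mathcal O_Y$. This open set and its three analogues cover $Y$. Hence $\mathcal A$ is an Azumaya algebra of rank four on $Y$. Its generic stalk is simple, which proves (b).

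The Brauer group of $Y$ is trivial by Tsen's theorem [11], so $\mathcal A\cong\mathcal End(\mathcal V)$ for a bundle $\mathcal V$ of rank two. In the situation of (c) we may therefore write $\widetilde E_0=\mathcal G\otimes\mathcal V^\vee$ and $\widetilde E'_i=\mathcal G'\otimes\mathcal V^\vee$, for vector bundles $\mathcal G,\mathcal G'$ of ranks $2\rho(E)$ and $2\rho(E')$. Then (3.4) is $\mathcal Hom(\mathcal G,\mathcal G')$. Riemann–Roch on $Y$ gives
$$h_E(0)=2\deg\mathcal G-2\rho(E)\deg\mathcal V,\qquad h_{E'}(i)=2\deg\mathcal G'-2\rho(E')\deg\mathcal V,$$
$$\chi(\mathcal Hom(\mathcal G,\mathcal G'))=2\rho(E)\deg\mathcal G'-2\rho(E')\deg\mathcal G.$$
These three equations imply (c). $\square$

### 3.3 Self-extensions of modules of finite length

Let $T=k[[x]]/(q_1,q_2)$ be as in (3.1), and let $N$ be a $T$-module of finite length. Write $X_i\in\operatorname{End}_k(N)$ for the action of $x_i$. On the free $A$-module $P=N\otimes_kA$, define an endomorphism of degree one by
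$$\partial(n\otimes a)=\sum_iX_in\otimes e_ia.$$
Then $\partial^2=\sum_iL_iX_i^2=0$. So $\operatorname{End}_A(P)=\operatorname{End}_k(N)\otimes_kA$ is a complex, with differential
$$\mathrm d\varphi=\partial\varphi-(-1)^{|\varphi|}\varphi\partial. \tag{3.5}$$

The next lemma is an instance of Koszul duality. We give a proof because $N$ need not be graded.

**Lemma 3.4.** *The cohomology of $(\operatorname{End}_A(P),\mathrm d)$ is $\operatorname{Ext}^*_T(N,N)$.*

*Proof.* Put $Q=k[[x]]$. Let $\Lambda$ be the exterior algebra on four generators, with wedge operators $\varepsilon_i$ and contractions $\iota_i$. The Koszul complex $F=Q\otimes_kN\otimes_k\Lambda$ on the operators $x_i-X_i$ is a free resolution of $N$ over $Q$. The element
$$\sigma=\sum_i(x_i-X_i)\,\iota_i+\sum_iL_i(x_i+X_i)\,\varepsilon_i$$
satisfies $\sigma^2=\sum_iL_i(x_i^2-X_i^2)=\chi_1q_1+\chi_2q_2$, so it is a system of higher homotopies.

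Identify $\Lambda$ with its dual using the monomial basis, which exchanges $\varepsilon_i$ and $\iota_i$. Then (2.2) becomes $\operatorname{End}_k(N)\otimes\Lambda\otimes S$, with
$$\mathrm d(\psi\otimes a)=\sum_i(X_i\psi-\psi X_i)\otimes\varepsilon_ia+\sum_i(X_i\psi+\psi X_i)\otimes L_i\iota_ia.$$
Now identify $\Lambda\otimes S$ with $A$, again by the monomial bases. We have $e_ia=(\varepsilon_i+L_i\iota_i)a$ and $(-1)^{|a|}ae_i=(\varepsilon_i-L_i\iota_i)a$. So the differential above is (3.5). $\square$

## 4 An inequality for rigid modules

The next theorem, proved in §4.1, holds for every one-dimensional complete intersection of codimension three. It needs no hypothesis on the characteristic, and $M$ need not have a rank.

**Theorem 4.1.** *Let $Q$ be a regular local ring of dimension four, $f_1,f_2,f_3$ a regular sequence in its maximal ideal, and $R=Q/(f_1,f_2,f_3)$. Let $M$ be a torsion-free $R$-module which is free at each minimal prime. If $\operatorname{Ext}^1_R(M,M)=0$ and $M$ is not free, then $\delta(M)\geqslant1$.*

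### 4.1 Proof of Theorem 4.1

As $M$ has depth one, it has a $Q$-free resolution $F$ of length three. Let $C=C(M,M)$ be the complex (2.2). For $i\in\mathbb Z$, let $\mathcal C^i$ be the sheaf on $\mathbb P^2_R$ associated to $\bigoplus_nC^{i+2n}$. Explicitly,
$$\mathcal C^i=\bigoplus_{0\leqslant j\leqslant3,\ j\equiv i\ (2)}\operatorname{Hom}_Q(F_j,M)\otimes_R\mathcal O\bigl(\tfrac{i-j}2\bigr).$$
For $i\geqslant-2$ all the twists occurring here are at least $-2$. Hence
$$H^0(\mathcal C^i)=C^i,\qquad H^1(\mathcal C^i)=H^2(\mathcal C^i)=0\qquad\text{for } i\geqslant-2. \tag{4.1}$$

The $\mathcal C^i$ form a complex. Write $\mathcal Z^i,\mathcal B^i,\mathcal E^i$ for its cycles, boundaries and cohomology, so that we have exact sequences
$$0\to\mathcal Z^i\to\mathcal C^i\to\mathcal B^{i+1}\to0, \tag{4.2}$$
$$0\to\mathcal B^i\to\mathcal Z^i\to\mathcal E^i\to0. \tag{4.3}$$

The sheaf $\mathcal E^i$ is associated to $\bigoplus_n\operatorname{Ext}^{i+2n}_R(M,M)$. The $R[\chi_1,\chi_2,\chi_3]$-module $\operatorname{Ext}^{\geqslant1}_R(M,M)$ is finitely generated and has finite length in each degree, so a power of the maximal ideal of $R$ kills it. Thus the groups $H^q(\mathcal E^i)$ have finite length, and $h_M(i)=\chi(\mathcal E^i)$.

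By (4.1) and (4.2), for $i\geqslant-2$ we have $H^2(\mathcal B^{i+1})=0$ and $H^1(\mathcal B^{i+1})\cong H^2(\mathcal Z^i)$. By (4.3) it follows that
$$H^1(\mathcal B^{i+1})\cong H^2(\mathcal Z^i)\cong H^2(\mathcal E^i)\qquad\text{for } i\geqslant-1. \tag{4.4}$$

We now use rigidity. Since $H^1(C)=0$, both inclusions in
$$\mathrm d(C^0)\subseteq H^0(\mathcal B^1)\subseteq H^0(\mathcal Z^1)$$
are equalities. The first equality and (4.2) give $H^1(\mathcal Z^0)=0$. As $H^2(\mathcal B^0)=0$, the sequence (4.3) for $i=0$ then gives
$$H^1(\mathcal E^0)=0, \tag{4.5}$$
together with an exact sequence
$$\operatorname{End}_R(M)=H^0(\mathcal Z^0)\xrightarrow{\ \pi\ }H^0(\mathcal E^0)\to H^1(\mathcal B^0)\to0.$$

We claim that $\pi\neq0$. Otherwise a power of the ideal $(\chi_1,\chi_2,\chi_3)$ kills $\mathrm{id}_M$. By §2.2(ii) it then kills $\operatorname{Ext}^*_R(M,\kappa)$, where $\kappa$ is the residue field. This module is finitely generated, so it vanishes in large degrees. Then $M$ has finite projective dimension and depth one, so it is free, a contradiction. Using (4.4), we conclude that
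$$h^0(\mathcal E^0)\geqslant1+h^2(\mathcal E^{-1}). \tag{4.6}$$

The second equality, $H^0(\mathcal B^1)=H^0(\mathcal Z^1)$, shows by (4.3) that $H^0(\mathcal E^1)$ injects into $H^1(\mathcal B^1)$. So (4.4) gives
$$h^0(\mathcal E^1)\leqslant h^2(\mathcal E^0). \tag{4.7}$$

Finally, the cokernel of $\chi_1:\mathcal E^{-1}\to\mathcal E^1$ is a sheaf on a line $\mathbb P^1_R$, so its $H^2$ vanishes. Since $H^2$ is right exact on $\mathbb P^2_R$, this gives
$$h^2(\mathcal E^1)\leqslant h^2(\mathcal E^{-1}). \tag{4.8}$$

Combining (4.5)–(4.8), we obtain
$$\delta(M)=\chi(\mathcal E^0)-\chi(\mathcal E^1)\geqslant\bigl(h^0(\mathcal E^0)-h^2(\mathcal E^1)\bigr)+\bigl(h^2(\mathcal E^0)-h^0(\mathcal E^1)\bigr)\geqslant1.$$
This proves Theorem 4.1.

### 4.2 An example

**Example 4.2.** Let $Q=k[[t,u_1,u_2,u_3]]$ and $f_i=u_i(u_i-t)$, so that $\operatorname{Spec}R$ is a union of eight lines. Let $M=R/(u_1,u_2,u_3)=k[[t]]$, and resolve it by the Koszul complex on the $u_i$.

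Then $C(M,M)$ is the Koszul complex of $\chi_1,\chi_2,\chi_3$ over $k[[t]][\chi_1,\chi_2,\chi_3]$, with its differential multiplied by $-t$. It has no nonzero cycles in degree one, so $M$ is rigid. The cohomology sheaves live on $\mathbb P^2_k$, and are
$$\mathcal E^0=\mathcal O\oplus\mathcal O(-2),\qquad\mathcal E^1=\Omega^1(1).$$
Thus $\delta(M)=1$, and the bound in Theorem 4.1 is attained. This module has no rank, as it is supported on only one of the eight lines.

## 5 The Huneke–Wiegand conjecture in codimension three

### 5.1 The main result

**Definition 5.1.** Let $R$ be a one-dimensional local complete intersection of embedding dimension four, containing a field of characteristic not two. Write $\widehat R=\kappa[[x_1,\dots,x_4]]/(f_1,f_2,f_3)$, and let $q_i$ be the part of $f_i$ of degree two, which may be zero. We say that $R$ is of *elliptic type* if, for some such presentation, the quartic form
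$$\Delta=\det(\chi_1q_1+\chi_2q_2+\chi_3q_3)$$
is nonzero and has no repeated factor over $\bar\kappa$. Equivalently, the span of the $q_i$ over $\bar\kappa$ contains a smooth pencil.

The following theorem will be proved in §5.3.

**Theorem 5.2.** *Let $R$ be of elliptic type.*

**(i)** *Every torsion-free $R$-module $M$ which has a rank and satisfies $\operatorname{Ext}^1_R(M,M)=0$ is free.*

**(ii)** *Every $R$-module $M$ of positive rank with $M\otimes_RM^*$ torsion-free is free.*

*In particular, the Huneke–Wiegand conjecture holds for every domain of elliptic type.*

The ring in Example 4.2 is of elliptic type, since its discriminant is a nonzero multiple of $\chi_1\chi_2\chi_3(\chi_1+\chi_2+\chi_3)$. So the hypothesis that $M$ has a rank cannot be dropped.

**Example 5.3.** Let $T$ be as in (3.1), the completed cone over a smooth elliptic quartic $E\subset\mathbb P^3$. Choose $p\in E$ with $\mathcal O_E(4p)\cong\mathcal O_E(1)$. Let $l$ be a linear form cutting out $4p$, and $m$ a linear form not vanishing at $p$. For $s\geqslant2$, put
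$$R_s=T/(l^s+m^{s+1}).$$
This ring is of elliptic type, with multiplicity $4s$.

On the blow-up of the closed point of $\operatorname{Spec}T$, the strict transform of $\operatorname{Spec}R_s$ meets the exceptional curve only at $p$. There it has equation $(l/m)^s+m=0$, where $m$ is a local equation for the exceptional curve, and so it is regular. Hence $R_s$ is irreducible and generically reduced. Being Cohen–Macaulay, it is a complete local domain.

Theorem 5.2 rests on the following counterpart of Theorem 4.1.

**Theorem 5.4.** *Let $R=k[[x_1,\dots,x_4]]/(f_1,f_2,f_3)$ be of elliptic type, and $N$ an $R$-module of finite length. Then $\delta(N)\leqslant0$.*

For instance, $\dim\operatorname{Ext}^i_R(k,k)=(i+1)^2$, so $\delta(k)=-3$.

### 5.2 Proof of Theorem 5.4

There are three steps. Write $\nu=\ell(N)$.

**Step 1: passing from the curve to a surface.**

The graded module $G=\operatorname{Ext}^*_R(N,N)$ is finitely generated over $k[\chi_1,\chi_2,\chi_3]$, because $N$ has finite length. So a general linear form in the $\chi_i$ acts injectively on $G$ in large degrees. Also, a general line in $\mathbb P^2$ meets the reduced curve $\Delta=0$ in four distinct points. By §2.2(iii) we may therefore assume both that $\chi_3$ is injective on $G_i$ for $i\gg0$, and that $q_1,q_2$ form a smooth pencil.

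Put $T=k[[x]]/(f_1,f_2)$ and $C=C(N,N)$. By §2.2(iv), the sequence
$$0\to C[-2]\xrightarrow{\ \chi_3\ }C\to C/\chi_3C\to0$$
gives
$$\dim\operatorname{Ext}^i_T(N,N)=\dim G_i-\dim G_{i-2}+a_{i-2}+a_{i-1},$$
where $a_i$ is the dimension of the kernel of $\chi_3:G_i\to G_{i+2}$. The alternating sum over $0\leqslant i\leqslant2n+1$ telescopes to $\dim G_{2n}-\dim G_{2n+1}-a_{2n}$. Thus
$$\sum_{i=0}^{2n+1}(-1)^i\dim\operatorname{Ext}^i_T(N,N)=h_N(2n)-h_N(2n+1)\qquad\text{for } n\gg0. \tag{5.1}$$

**Step 2: expressing $\delta(N)$ through the Clifford algebra.**

The left hand side of (5.1) depends only on $T$ and the $T$-module $N$. So by Lemma 3.1 we may compute it with $T$ in the form (3.1).

Let $P$ and $\partial$ be as in §3.3. Write $U=\operatorname{End}_A(P)$, and let $K\subseteq U$ be the graded $S$-submodule of cycles for (3.5). By Lemma 3.4 and (3.2), the left hand side of (5.1) equals
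$$\sum_{i=0}^{2n}(-1)^i\dim U_i-\dim K_{2n+1}=(1+4n)\nu^2-\dim K_{2n+1}.$$
Therefore
$$h_N(2n)-h_N(2n+1)=(1+4n)\nu^2-h_K(2n+1)$$
for $n\gg0$. Both sides are polynomials in $n$, so we may set $n=0$. This gives
$$\delta(N)=\nu^2-h_K(1). \tag{5.2}$$

**Step 3: a lower bound for $h_K(1)$.**

Put $Z=\ker\partial\subseteq P$ and $W=P/Z$. Since $\partial^2=0$, the map $\partial$ induces an injection $\bar\partial:W\to Z$ of degree one. So $Z$ and $W$ are torsion-free $A$-modules, and
$$\rho(Z)+\rho(W)=\nu.$$

Let $\alpha:U\to\operatorname{Hom}_A(Z,W)$ be given by restriction and projection. Its kernel $U'$ consists of the endomorphisms preserving $Z$. A homogeneous cycle commutes with $\partial$ up to sign, so $K\subseteq U'$.

If $\varphi\in U'$, then $\mathrm d\varphi=\partial\varphi\mp\varphi\partial$ vanishes on $Z$ and has image in $Z$. So $\mathrm d$ defines an $S$-linear map
$$\beta:U'\to\operatorname{Hom}_A(W,Z)$$
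of degree one, whose kernel is $K$.

We claim that $\alpha$ and $\beta$ have torsion cokernels. Invert the nonzero homogeneous elements of $S$. By Proposition 3.3(b) we can then write $P=Z\oplus W$, so $\alpha$ becomes surjective. For the same reason $\bar\partial$ becomes split injective, so any homogeneous $\psi:W\to Z$ equals $\varphi\bar\partial$ for some $\varphi:Z\to Z$. Extending $\varphi$ by zero on $W$ gives $\beta(\varphi)=\pm\psi$. This proves the claim.

By additivity and (3.3), it follows that
$$h_K(1)\geqslant h_U(1)-h_{\operatorname{Hom}_A(Z,W)}(1)-h_{\operatorname{Hom}_A(W,Z)}(2). \tag{5.3}$$
Here $h_U(1)=4\nu^2$ by (3.2). Proposition 3.3(a),(c) give
$$h_{\operatorname{Hom}_A(Z,W)}(1)=4\rho(Z)\rho(W)+\rho(Z)h_W(0)-\rho(W)h_Z(0),$$
$$h_{\operatorname{Hom}_A(W,Z)}(2)=8\rho(Z)\rho(W)+\rho(W)h_Z(0)-\rho(Z)h_W(0).$$
The terms involving $h_Z(0)$ and $h_W(0)$ cancel in the sum. So (5.3) becomes
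$$h_K(1)\geqslant4\nu^2-12\rho(Z)\rho(W)=\nu^2+3\bigl(\rho(Z)-\rho(W)\bigr)^2.$$
With (5.2), this yields
$$\delta(N)\leqslant-3\bigl(\rho(Z)-\rho(W)\bigr)^2\leqslant0,$$
and Theorem 5.4 is proved.

### 5.3 Proof of Theorem 5.2

Let $M$ be as in (i), of rank $r$. Choosing $r$ elements of $M$ which form a basis over the total ring of fractions gives an exact sequence
$$0\to R^r\to M\to N\to0, \tag{5.4}$$
with $N$ of finite length.

Put $k=\bar\kappa$. The local homomorphism $R\to k[[x]]/(f_1,f_2,f_3)$ is faithfully flat, and its closed fibre is a field. Base change along it preserves depth, rigidity and the sequence (5.4), and it detects freeness. So we may assume that $R=k[[x]]/(f_1,f_2,f_3)$.

As $R$ is Gorenstein, it has finite injective dimension. Hence (5.4) gives
$$\operatorname{Ext}^i_R(M,M)\cong\operatorname{Ext}^i_R(N,M)\cong\operatorname{Ext}^i_R(N,N)\qquad\text{for } i\gg0.$$
Thus $h_M=h_N$, and $\delta(M)=\delta(N)\leqslant0$ by Theorem 5.4. If $M$ were not free, Theorem 4.1 would give $\delta(M)\geqslant1$. This proves (i).

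For (ii), let $\bar M$ be the quotient of $M$ by its torsion submodule, so that $\bar M^*=M^*$. The surjection $M\otimes_RM^*\to\bar M\otimes_R\bar M^*$ has torsion kernel and torsion-free source, so it is an isomorphism. By Lemma 2.1 and part (i), $\bar M$ is free. Then $M^*$ is free of positive rank, so $M$ is a direct summand of $M\otimes_RM^*$. Hence $M$ is torsion-free, and $M=\bar M$ is free. This proves Theorem 5.2.

**Remark 5.5.** The hypothesis on $\Delta$ is used only in Theorem 5.4. By Theorem 4.1, the conjecture holds for any one-dimensional complete intersection of codimension three over which $\delta(N)\leqslant0$ for all $N$ of finite length. We do not know whether this inequality holds when $\Delta$ is zero or has a repeated factor.
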